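# Generalized mode-coupling theory of the glass transition: convergence of the microscopic hierarchy at all times and without wavevector cutoffs

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized mode-coupling theory (GMCT) describes a glass-forming liquid by an infinite hierarchy of equations for multi-point density correlators. Convergence of its time-dependent solutions has been proven only for one schematic model, and the absence of a glass state in the microscopic theory only on a fixed wavenumber grid. Here we treat the time-dependent microscopic hierarchy with continuous wavevectors and no infrared or ultraviolet cutoff, for a class of structure factors that includes Percus-Yevick hard spheres. We construct the infinite-order solution and show that it is ergodic. For overdamped dynamics, the exponential and mean-field closures of order $N$ approach it with an error of at most $\exp[-N\ln N+O(N)]$, uniformly in time and wavenumber. Exponential closures attain this rate, and mean-field closures lose their glass state beyond an order that is independent of the grid. We then map the infinite hierarchy with inertia exactly onto the overdamped one, and prove that its closures also converge uniformly in time. Lastly, we give a necessary and sufficient condition for the convergence of an arbitrary schematic hierarchy.

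## I. Introduction

The relaxation time of a supercooled liquid can grow by many decades while its pair structure barely changes. Mode-coupling theory (MCT) attempts to predict this slowdown from the static structure factor $S(k)$ alone [1]. It does so by factorizing the four-point correlator in the memory kernel. This step comes with no error estimate, and it produces a sharp arrest at state points where real liquids still flow.

Szamel [2] and Wu and Cao [3] showed that the predicted transition improves when the factorization is postponed to higher correlators. Continuing this procedure gives the hierarchy of generalized mode-coupling theory (GMCT). Mayer, Miyazaki, and Reichman solved a wavevector-independent version at infinite order and found the transition to be avoided [4]. Other schematic hierarchies can have either sharp or avoided transitions [5]. The time-dependent microscopic hierarchy was formulated by Janssen and Reichman [6].

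Because the theory has no small parameter, its convergence requires proof. Janssen, Mayer, and Reichman [7] showed for the model of Ref. [4] that the Laplace-transformed solutions become independent of the closure as its order grows. Their argument rests on an exact solution in hypergeometric functions. They gave numerical evidence for other schematic models, and expected the microscopic theory to behave similarly. Biezemans *et al.* [8] studied existence and uniqueness for schematic hierarchies at finite order, and identified general convergence as an open problem. Luo and Janssen [9] solved the microscopic equations for Percus-Yevick hard spheres up to sixth order and found a steadily rising critical packing fraction.

The strongest rigorous result on the microscopic theory of which we are aware is due to Cang [10]. It concerns the stationary equations for the plateau heights on a fixed wavenumber grid. There the memory at level $n$ is bounded by $C/n$, where $C$ is the largest total vertex weight divided by the smallest bare relaxation rate. This yields a factorial estimate, and excludes a glass once the order exceeds a multiple of $C$. However, $C$ diverges when the grid is refined, because the bare rate vanishes as $k^2$. For hard spheres it also diverges when the grid is extended, because the vertex is not square integrable. The argument thus leaves open whether the continuum theory arrests, and it does not address the time dependence.

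In this work we settle both points. Our main tool is a factorial bound that needs neither a smallest rate nor a finite total weight. Combined with an exact comparison identity, it gives an error estimate, Eq. (19), that holds for all times and wavenumbers at once. This is stronger than the pattern observed in Ref. [7], in which each order is accurate over a finite window of time.

Section II states the equations and our assumptions. In Sec. III we derive the factorial bound, construct the overdamped infinite-order solution, and analyze mean-field and exponential closures. Section IV deals with inertial dynamics and with generic schematic models, and Sec. V concludes. The assumptions are verified for hard spheres in the Appendix.

## II. Generalized mode-coupling theory equations

### A. Microscopic equations of motion

Let $x=(k_1,\dots,k_n)$ be a list of positive wavenumbers, and let $\Phi_n(x,t)$ be the corresponding normalized $2n$-point density correlator. We use dimensionless units and take all functions to be measurable in $x$. After division by the friction coefficient $\zeta>0$, the equations of Refs. [6,7] read

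$$
\epsilon\ddot\Phi_n+\dot\Phi_n+\mu(x)\Phi_n+M_n*\dot\Phi_n=0 . \tag{1}
$$

Here $\epsilon=1/\zeta$, and $*$ denotes convolution on $[0,t]$. The overdamped theory [9] is obtained by setting $\epsilon=0$. The initial conditions are $\Phi_n(x,0)=1$ and, if $\epsilon>0$, $\dot\Phi_n(x,0)=0$. The bare rates are additive,

$$
\mu(x)=\sum_{i=1}^n\mu(k_i),\qquad \mu(k)=\frac{Dk^2}{S(k)},
$$

with $D=k_{\rm B}T/(m\zeta)$. The memory kernels are

$$
M_n=W\Phi_{n+1},\qquad (Wf)(x)=\sum_{i=1}^n\frac{\mu(k_i)}{\mu(x)}\int w(k_i;dq\,dp)\,f(y), \tag{2}
$$

where $y$ is the list $x$ with the entry $k_i$ split into two entries $q$ and $p$. Note that the factors $\mu(k_i)/\mu(x)$ sum to one. The positive measure $w$ is defined by

$$
\int w(k;dq\,dp)\,f(q,p)=\frac{\rho D}{16\pi^3}\int d\mathbf q\;V^2\,S(q)S(p)\,f(q,p). \tag{3}
$$

In this expression $\rho$ is the density, $\mathbf p=\mathbf k-\mathbf q$, the vertex is $V=\hat{\mathbf k}\cdot[\mathbf q\,c(q)+\mathbf p\,c(p)]$, and $c=(1-1/S)/\rho$.

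We write $\hat f(s)=\int_0^\infty e^{-st}f(t)\,dt$ and introduce

$$
z=1+\epsilon s,\qquad \eta_n=z+\hat M_n,\qquad \chi_n=\frac{\mu}{\mu+s\eta_n},\qquad Kf=W(f/\mu).
$$

The hierarchy then takes the form

$$
\mu\hat\Phi_n=\chi_n\eta_n,\qquad \hat M_n=K(\mu\hat\Phi_{n+1}), \tag{4}
$$

and $\chi_n=1-s\hat\Phi_n$. If $\Phi$ and $\Phi'$ solve Eq. (1) with the same $\mu$ and with kernels $M$ and $M'$, subtraction gives the identity

$$
\mu(\hat\Phi-\hat\Phi')=\chi\chi'\,(\hat M-\hat M'). \tag{5}
$$

### B. Conditions on the static input

Write $r=\min(q,p)$. We use only three properties of the input, in which $a$ and $I$ are positive constants:

* **(A1)** $\mu(k)\ge ak^2$ for all $k$.
* **(A2)** The measure $w(k;\cdot)$ is carried by pairs with $q+p\ge k$.
* **(A3)** $\int w(k;dq\,dp)\,r^{-\alpha}\le I\min(1,k^2)$ for $\alpha=3/2$ and $\alpha=5/2$.

The total weight of $w(k;\cdot)$ may be infinite. The Appendix shows that (A1)–(A3) hold whenever

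$$
0<S(q)\le S_{\max},\qquad |c(q)|+|c'(q)|\le \frac{c_0}{1+q^2}. \tag{6}
$$

They hold both in the continuum and on the usual equidistant grids, with $a$ and $I$ independent of the spacing and extent of the grid. Percus-Yevick hard spheres satisfy Eq. (6) at every packing fraction $\varphi<1$. The Mayer-Miyazaki-Reichman model is the special case of a single wavenumber $k=1$, with $\mu(1)=1$ and total weight $\Lambda$.

### C. Closures

By a *closure of order $N$* we mean functions $\Phi_n^{(N)}$ and $M_n^{(N)}$ that obey Eq. (1) for $n\le N$ and Eq. (2) for $n<N$. The top kernel may be prescribed or determined self-consistently. We require only that it be admissible and that

$$
b_N=\sup_x\hat M_N^{(N)}(x,s=1)<\infty .
$$

In Sec. III, admissible means completely monotone, that is, a positive superposition of exponentials $e^{-\gamma t}$ with $\gamma\ge0$. This is the standard class for overdamped dynamics [11,12]. A wider class is used in Sec. IV.

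The exponential closure exp-$N$ sets $M_N=0$. Mean-field closures are of two kinds. A *correlator closure* sets $M_N=W\Phi_{N+1}$ with

$$
\Phi_{N+1}(y,t)=\prod_{Y}\Phi_{|Y|}(Y,t), \tag{7}
$$

where the sublists $Y$ partition $y$ into at least two blocks. This is MF-$(N+1)$ in the notation of Ref. [7]. Averages over partitions are also allowed. The *memory closure* of Ref. [9], defined for $N\ge2$, sets

$$
M_N(x,t)=\sum_{i=1}^N\frac{\mu(x\setminus k_i)}{(N-1)\mu(x)}\,M_{N-1}(x\setminus k_i,t)\,\Phi_1(k_i,t). \tag{8}
$$

The coefficients in Eq. (8) again sum to one.

## III. The microscopic hierarchy with overdamped dynamics

Throughout this section $\epsilon=0$. Equations (4) and (5) suggest that an error at one level is passed to the level below by the positive operator $K$. We therefore begin by estimating its powers.

### A. Factorial bound on the coupling between levels

Let $\kappa_j$ be the supremum of $(K^j1)(x)$ over lists $x$ of all lengths. Our aim is to show that $\kappa_j$ decays factorially [Eq. (13)].

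After one splitting we have $\mu(y)\ge2ar^2$. By the Cauchy-Schwarz inequality, (A3) also holds for $\alpha=2$. Since $k_i^2\le\mu(x)/a$, it follows that

$$
\kappa_1\le\frac I{2a},\qquad (K^j1)(x)\le \kappa_{j-1}(K1)(x)\le I'\mu(x)\,\kappa_{j-1}, \tag{9}
$$

where $I'=I/(2a^2)$ and $j\ge1$.

For higher powers we write $(K^J1)(x_0)$ as an integral over sequences of splittings $x_0\to x_1\to\dots\to x_J$,

$$
(K^J1)(x_0)=\int\prod_{j=1}^J\frac{W(x_{j-1},dx_j)}{\mu(x_j)} . \tag{10}
$$

The difficulty is that $\mu(x_j)$ need not grow along such a sequence. Splitting $k$ into two halves, for example, halves the sum of squares. The sum of *square roots*, however, always increases. If $r=q\le p$, then (A2) gives

$$
\sqrt q+\sqrt p-\sqrt k\;\ge\;\sqrt q-\left(\sqrt{p+q}-\sqrt p\right)\;\ge\;\sqrt q-\frac{q}{2\sqrt p}\;\ge\;\frac{\sqrt r}2 .
$$

Let $r_j$ be the smaller of the two wavenumbers created in step $j$, and put $\sigma_j=\sqrt{r_1}+\dots+\sqrt{r_j}$. Call an entry of $x_j$ new if it was created in one of the first $j$ steps. There are at most $2j$ new entries. Step $l$ raises the sum of their square roots by at least $\sqrt{r_l}/2$, whether or not the entry being split is itself new. By (A1) and Hölder's inequality,

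$$
\mu(x_j)\ge a\sum_{\rm new}k^2\ge\frac a{(2j)^3}\Big(\sum_{\rm new}\sqrt k\Big)^4\ge\frac{a\,\sigma_j^4}{128\,j^3}. \tag{11}
$$

We now need a lower bound on $\prod_j\sigma_j$. It must contain a factor $J!$, and each $r_j$ must appear in it with a power that (A3) can absorb. We use a telescoping argument, similar in spirit to Redheffer's treatment of Carleman's inequality [13].

Let $J=2\ell$ be even. Choose $\beta_j=5/4$ for $j\le\ell$ and $\beta_j=3/4$ for $j>\ell$, and define

$$
T_j=\sum_{l\le j}(\beta_l-1)=\tfrac14\min(j,J-j),\qquad \theta_j=\frac{\beta_j}{T_j+1}.
$$

Then $T_0=T_J=0$ and $1-\theta_j=T_{j-1}/(T_j+1)$. For $u,v>0$ and $0<\theta<1$, the weighted inequality of arithmetic and geometric means implies $u+v\ge u^{1-\theta}(v/\theta)^\theta$. Applying it to $\sigma_j=\sigma_{j-1}+\sqrt{r_j}$ yields

$$
\sigma_j^{\,T_j+1}\ge\sigma_{j-1}^{\,T_{j-1}}\left(\sqrt{r_j}/\theta_j\right)^{\beta_j}.
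$$

For $j=1$, where $\theta_1=1$, this holds as an equality if the first factor on the right is read as 1. When we multiply over $j=1,\dots,J$, all factors $\sigma_j^{T_j}$ cancel.

For $j\le\ell$ we have $1/\theta_j=(j+4)/5\ge j/5$. For $j>\ell$ we have $1/\theta_j=(J-j+4)/3\ge(J-j+1)/5$. Using $\sum_j\beta_j=J$ and $(\ell!)^2\ge2^{-J}J!$, we find

$$
\prod_{j=1}^J\sigma_j\ge5^{-J}(\ell!)^{5/4}(\ell!)^{3/4}\prod_jr_j^{\beta_j/2}\ge10^{-J}J!\prod_jr_j^{\beta_j/2}.
$$

Together with Eq. (11), this shows that every sequence of splittings obeys

$$
\prod_{j=1}^J\mu(x_j)\ge\Big(\frac a{128\times10^4}\Big)^JJ!\;\prod_{j\le\ell}r_j^{5/2}\prod_{j>\ell}r_j^{3/2}. \tag{12}
$$

We insert Eq. (12) into Eq. (10) and integrate over the steps in reverse order. By (A3), each step contributes at most $I$. Hence $\kappa_J\le E_0^J/J!$ for even $J$, with $E_0=128\times10^4\,I/a$. For odd $J$ we have $\kappa_J\le\kappa_1\kappa_{J-1}\le E_0^J/(J-1)!\le(2E_0)^J/J!$. With $E=2E_0$ we conclude that

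$$
\kappa_j\le\frac{E^j}{j!}\qquad\text{for all } j\ge0. \tag{13}
$$

*The coupling across $j$ levels is thus factorially small, even when the bare rates have no positive lower bound and the total vertex weight is infinite.* We have not tried to optimize the numerical factor in $E$.

### B. General solution at finite order

Consider first a single equation (1) whose kernel is admissible, with $\hat M(1)<\infty$. A Stieltjes function is a non-negative constant plus $\int\nu(d\gamma)/(s+\gamma)$, with $\nu$ a positive measure on $[0,\infty)$. We use the standard fact that if $f\not\equiv0$ is a Stieltjes function, then so is $1/[sf(s)]$ [14].

Applying this first to $\eta=1+\hat M$ and then to $1+\mu/(s\eta)$ shows that $\hat\Phi$ is a Stieltjes function. As $s\to\infty$ we have $s\hat\Phi\to1$ and $s\chi\to\mu$. Therefore

$$
\Phi(t)=\int e^{-\gamma t}\,\nu(d\gamma), \tag{14}
$$

where $\nu$ is a probability measure with mean $\mu$. This parallels the known result for standard MCT [11,12].

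The function $g=-\dot\Phi$, whose transform is $\chi$, is consequently non-negative and non-increasing. It satisfies $g(0)=\mu$ and $\int_0^\infty g\,dt\le1$. In the time domain, Eq. (5) becomes

$$
\mu(\Phi-\Phi')=g*g'*(M-M'). \tag{15}
$$

In particular, $M\ge M'$ at all times implies $\Phi\ge\Phi'$ at all times.

For real $s>0$ we have $0<\chi\le1$, so Eq. (4) gives $\eta_n\le1+K\eta_{n+1}$. For a closure of order $N$ this iterates to

$$
\eta_n^{(N)}\le\sum_{j=0}^{N-n}K^j1+K^{N-n}\hat M_N^{(N)}. \tag{16}
$$

Descending from level $N$, we see that an admissible top kernel determines all lower levels. Their kernels are again admissible, with transforms bounded in $x$.

### C. Infinite-order solution

We construct the infinite-order solution as the limit of the exponential closures. The kernel at level $N$ vanishes for exp-$N$ and is non-negative for exp-$(N+1)$. By Eq. (15) and downward induction, $\Phi_n^{(N)}$ and $M_n^{(N)}$ therefore increase with $N$. By Eqs. (13) and (16), $\eta_n^{(N)}\le e^E$ for all $s>0$.

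The limits $\Phi_n$ and $M_n$ thus exist for $t>0$, and they are completely monotone because this property survives pointwise limits [14]. By monotone convergence they satisfy Eq. (4) on every level, with

$$
\eta_n(x,s)=1+\hat M_n(x,s)\le e^E\qquad(s>0). \tag{17}
$$

Let $\tau_n(x)=\int_0^\infty\Phi_n(x,t)\,dt$ be the relaxation time. Equation (17) implies that $\chi_n\to1$ as $s\to0$, so that $\mu\tau_n=1+K(\mu\tau_{n+1})\le e^E$. When this relation is iterated $j$ times, the remainder is at most $e^E\kappa_j$, which tends to zero. Hence

$$
\tau_n(x)=\frac1{\mu(x)}\sum_{j=0}^\infty(K^j1)(x)\le\frac{e^E}{\mu(x)}. \tag{18}
$$

This series involves only static quantities, and is the microscopic counterpart of the schematic series in Ref. [5]. Since $\Phi_n$ is non-increasing and integrable, it decays to zero. *At infinite order the microscopic theory has no ideal glass transition.*

We next compare this solution with an arbitrary closure of order $N$, writing $\Delta$ for the difference between the two. For hard spheres the kernels diverge as $t\to0$, so we measure them in the norm

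$$
\|f\|=\sup_{t\ge0}\int_t^{t+1}|f(t')|\,dt' .
$$

We need three properties of this norm.

1. Convolution with $g$ does not increase it, because $g\ge0$ and $\int g\le1$.
2. We have $\sup_t|(g*f)(t)|\le\|f\|\sum_{l\ge0}g(l)\le(\mu+1)\|f\|$, because $g$ is non-increasing.
3. An admissible kernel satisfies $\|M\|=\int_0^1M\,dt\le e\,\hat M(1)$.

By the first property and Eqs. (2) and (15), $\|\Delta M_n\|\le K\|\Delta M_{n+1}\|$ for $n<N$, as functions of $x$. By the third, $\|\Delta M_N\|\le e(e^E+b_N)$. Using Eq. (15) once more, now with the second property, we obtain

$$
\sup_t|\Delta\Phi_n(x,t)|\le e\,(e^E+b_N)\Big(1+\frac1{\mu(x)}\Big)(K^{N-n}1)(x).
$$

Equation (9) removes the factor $1/\mu(x)$. For all $n<N$ we arrive at

$$
\boxed{\;\sup_x\,\sup_{t\ge0}\big|\Phi_n(x,t)-\Phi_n^{(N)}(x,t)\big|\le e\,(e^E+b_N)\left[\frac{E^{N-n}}{(N-n)!}+\frac{I'E^{N-n-1}}{(N-n-1)!}\right].\;} \tag{19}
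$$

This is our central result. *Every sequence of admissible closures for which $b_N$ grows at most exponentially converges to the same solution, uniformly in time and in all wavenumbers. At fixed $n$ the error is at most $\exp[-N\ln N+O(N)]$.*

A solution of the infinite hierarchy is itself a closure of every order. Equation (19) therefore also shows that $\Phi_n$ is the only solution with admissible kernels and at most exponentially growing $b_N$.

### D. Mean-field closures at finite order

To apply Eq. (19) to the closures (7) and (8), we must show that they have solutions and that $b_N$ stays bounded. We omit the superscript $(N)$ in this subsection.

Take admissible kernels $M_1,\dots,M_N$ with $b=\max_n\sup_x\hat M_n(x,1)<\infty$, and solve Eq. (1) on each level. Then

$$
\hat\Phi(y,1)=\frac{\eta}{\mu(y)+\eta}\le\min\Big(1,\frac{1+b}{\mu(y)}\Big)\le\Big(\frac{1+b}{ar^2}\Big)^{3/4}
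$$

for every list $y$ that contains the newly created entry $q$. The product (7) obeys the same bound, since we may keep the factor that contains $q$ and replace the others by 1.

By (A3), every kernel computed from these correlators through $W$ satisfies

$$
\hat M(x,1)\le L(1+b)^{3/4},\qquad L=Ia^{-3/4}.
$$

The transform of the kernel (8) is at most $\sup_x\hat M_{N-1}(x,1)$. Any self-consistent solution therefore has $b\le L(1+b)^{3/4}$, which implies

$$
b_N\le b\le b_*=(1+L)^4-1 . \tag{20}
$$

Existence follows from the iteration familiar in standard MCT [11]. Start from vanishing kernels and recompute correlators and kernels in turn. The iterates increase by Eq. (15). They remain admissible, since products and positive superpositions preserve complete monotonicity. They also obey $b\le b_*$, because $L(1+b_*)^{3/4}\le b_*$. By monotone convergence their limit is a solution. *Equation (19) thus applies to all mean-field closures, with $b_N$ replaced by the constant $b_*$.*

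Uniform convergence shows that any mean-field plateau becomes small as $N$ grows. We now show that it vanishes exactly beyond a finite order. Denote long-time limits by an overbar. Equation (4) gives $\bar\Phi_n=\bar M_n/(\mu+\bar M_n)$. By dominated convergence, Eqs. (2), (7), and (8) also hold for these limits.

Let $\bar m=\sup_x\bar M_N(x)$. All $\bar M_n$ are bounded by $b_*$, so $\bar m$ is finite. From $\bar M_n\le K\bar M_{n+1}$ we obtain $\bar\Phi_n\le\bar m\,(K^{N-n}1)/\mu$. For $N\ge3$, Eqs. (9) and (13) then give

$$
\bar\Phi_n\le\frac{e^E\bar m}{\mu}\quad(n\le N),\qquad \bar\Phi_n\le\delta_N\bar m\quad\Big(n\le\frac{N+1}2\Big),
$$

where

$$
\delta_N=I'\sup_{j\ge(N-3)/2}\frac{E^j}{j!}\to0 .
$$

For the memory closure it follows at once that $\bar m\le b_*\delta_N\bar m$. For a correlator closure, some block in Eq. (7) has at most $(N+1)/2$ entries, and some block contains $q$. Hence

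$$
\bar\Phi_{N+1}\le\bar m\,\min\Big(\delta_N,\frac{e^E}{ar^2}\Big)\le\bar m\,\delta_N^{1/4}\Big(\frac{e^E}{ar^2}\Big)^{3/4},
$$

and (A3) gives $\bar m\le Le^{3E/4}\delta_N^{1/4}\,\bar m$. In both cases $\bar m=0$, and with it every plateau vanishes, as soon as

$$
\delta_N\max\big(b_*,\,L^4e^{3E}\big)<1. \tag{21}
$$

*There is therefore an order $N_0$, depending only on $a$ and $I$, beyond which no mean-field closure has a glass state.* Since $E^j/j!\le e^{-j}$ for $j\ge e^2E$, the order $N_0$ grows at most linearly with $I$ at fixed $a$.

This extends the fixed-grid theorem of Ref. [10] to the continuum, and gives one threshold for all grids. For Percus-Yevick hard spheres, $a$ and $I$ can be chosen uniformly on any range $\varphi\le\varphi_0<1$. At sufficiently high order, no arrest is predicted anywhere in that range. The rise of the critical packing fraction seen in Ref. [9] therefore does not stop at random close packing, or at any other value below 1. Refining or extending the grid cannot change this.

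### E. Exponential closures at finite order

The construction in Sec. III C proves that exponential closures approach the infinite-order solution monotonically from below, as was observed numerically [6,9]. We now use them to show that the rate in Eq. (19) cannot be improved.

This requires a condition that excludes a vanishing vertex. Suppose there is a set $\mathcal A$ of wavenumbers such that, for all $k\in\mathcal A$,

$$
0<\mu_-\le\mu(k)\le\mu_+,\qquad w(k;\mathcal A\times\mathcal A)\ge w_0>0. \tag{22}
$$

For hard spheres in the continuum, every interval $[k_-,k_+]$ with $0<k_-<k_+$ has this property (see the Appendix). Put $E_-=w_0/\mu_+$. For $x\in\mathcal A^n$ and $f\ge0$ we then have

$$
(Kf)(x)\ge\frac{E_-}{n+1}\,\inf_{\mathcal A^{n+1}}f . \tag{23}
$$

Choose $s_0=\mu_-e^{-E}$. Both the infinite-order solution and exp-$N$ have $\eta\le e^E$, so both have $\chi(x,s_0)\ge1/2$ on $\mathcal A^n$. Their differences are non-negative and satisfy

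$$
\Delta\hat M_N=K(\chi_{N+1}\eta_{N+1}),\qquad \Delta\hat M_n=K\big(\chi_{n+1}\chi^{(N)}_{n+1}\Delta\hat M_{n+1}\big)\quad(n<N).
$$

Applying Eq. (23) on each of the $N$ levels, and then Eq. (5), gives for $k\in\mathcal A$

$$
\sup_t\Delta\Phi_1(k,t)\ge s_0\,\Delta\hat\Phi_1(k,s_0)\ge\frac{s_0}{4\mu_+}\,\frac{(E_-/4)^N}{(N+1)!}. \tag{24}
$$

*The maximal error of the exp-$N$ closure is thus equal to $\exp[-N\ln N+O(N)]$.*

The same estimate determines how the relaxation time grows with the coupling. Multiply $w$ by a factor $\Lambda$ at fixed bare rates, so that $K\to\Lambda K$. Equation (23) gives $(K^j1)(k)\ge E_-^j/(j+1)!$, and Eqs. (13) and (18) yield

$$
\frac{e^{E_-\Lambda}-1}{E_-\Lambda}\le\mu(k)\,\tau_1(k)\le e^{E\Lambda}\qquad(k\in\mathcal A). \tag{25}
$$

At large $\Lambda$, therefore, $\ln\tau_1$ lies between two positive multiples of $\Lambda$. For the Mayer-Miyazaki-Reichman model the lower bound is an equality, in agreement with the scaling $e^\Lambda/\Lambda$ of Refs. [4,7].

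Equation (25) bears on the question, raised in Ref. [7], of how fragility can arise in the microscopic theory. Asymptotically super-Arrhenius growth cannot come from the overall coupling strength alone. It would have to come from the way the static input depends on temperature or density.

## IV. Inertial dynamics and generic schematic models

With inertia the correlators oscillate, and the positivity used in Eq. (15) is lost. We now call a kernel admissible if its transform is *positive real*: analytic for ${\rm Re}\,s>0$, real for real $s$, and with non-negative real part. The transform of every real autocorrelation function has this property, which is the usual setting for inertial MCT [15,16].

We understand the equations in the form (4), which remains meaningful when the total vertex weight is infinite. A positive-real function obeys the Harnack bound $|f(s)|\le C(s)f(1)$, where $C(s)$ is locally bounded and independent of $f$.

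If $\hat M$ is positive real, then so is $\hat\Phi=1/(s+\mu/\eta)$, and $s\hat\Phi\to1$ as $s\to\infty$. The Herglotz representation then gives

$$
\Phi(t)=\int e^{i\omega t}P(d\omega),
$$

with a probability measure $P$, the frequency spectrum. For real $s>0$ we still have $0<\chi\le1$, and hence $\eta_n\le z+K\eta_{n+1}$. As before, an admissible top kernel with $b_N<\infty$ therefore determines admissible kernels on all lower levels.

### A. Infinite-order solution with inertia

Let $\Phi_n^0$ and $M_n^0$ be the overdamped solution of Sec. III C, and let $\nu_x$ be its measure in Eq. (14). By Eq. (18), $\nu_x$ has no weight at $\gamma=0$. The overdamped transforms, and the relations (4) between them, extend analytically to the complement of $(-\infty,0]$. The point $sz=s+\epsilon s^2$ lies in this domain whenever ${\rm Re}\,s\ge0$ and $s\ne0$. We may thus define

$$
\hat\Phi_n(x,s)=z\,\hat\Phi_n^0(x,sz),\qquad \hat M_n(x,s)=z\,\hat M_n^0(x,sz). \tag{26}
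$$

Then $\eta_n(s)=z\,\eta_n^0(sz)$ and $\chi_n(s)=\chi_n^0(sz)$, so the first of Eqs. (4) holds. The second holds because it is linear. In the time domain,

$$
\Phi_n(x,t)=\int\nu_x(d\gamma)\,u_\gamma(t), \tag{27}
$$

where $u_\gamma$ solves $\epsilon\ddot u+\dot u+\gamma u=0$ with $u(0)=1$ and $\dot u(0)=0$. Its transform $z/(sz+\gamma)$ is positive real, so the kernels in Eq. (26) are admissible.

*At infinite order, inertia replaces each decaying exponential by a damped oscillator of the same weight.* The mapping relies on the linearity of Eq. (2), which factorization destroys.

Since $|u_\gamma|\le1$ and $u_\gamma(t)\to0$ for $\gamma>0$, the solution (27) decays to zero. Its relaxation time $\hat\Phi_n(x,s\to0)$ is again given by Eq. (18). Each $u_\gamma$ has the spectral density ${\rm Re}\,\hat u_\gamma(i\omega)/\pi\ge0$. By Tonelli's theorem, the spectrum of $\Phi_n$ therefore has the density

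$$
f(\omega)=\frac1\pi{\rm Re}\,\hat\Phi_n(x,i\omega),\qquad\int f\,d\omega=1. \tag{28}
$$

Finally, for $s=i\omega\neq0$ we have $|sz+\gamma|\ge|z|\,{\rm Re}(s+\gamma/z)=\gamma/|z|$. Together with Eqs. (14), (17), and (26), this gives

$$
|\chi_n(x,i\omega)|\le|z|,\qquad|\hat M_n(x,i\omega)|\le|z|^2e^E. \tag{29}
$$

### B. Convergence of the inertial hierarchy

Consider any sequence of admissible closures for which $b_N$ grows at most exponentially. If the total vertex weight is bounded, as it is with any ultraviolet cutoff, this growth condition holds automatically for every closure built from normalized autocorrelation functions.

For real $s>0$, Eqs. (4) and (5) give

$$
|\Delta\hat M_n(x,s)|\le\big[ze^E+C(s)b_N\big]\frac{E^{N-n}}{(N-n)!}\to0. \tag{30}
$$

This already shows that the solution (27) is unique within this class. To control all times, we use the fact that friction on the finite levels accounts for the entire spectral weight of that solution.

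From $1/(\mu\hat\Phi)=s/\mu+1/\eta$ and Eq. (4), we obtain for ${\rm Re}\,s>0$

$$
\mu\,{\rm Re}\,\hat\Phi_n\ge|\chi_n|^2\big(1+{\rm Re}\,\hat M_n\big),\qquad {\rm Re}\,\hat M_n=K\big(\mu\,{\rm Re}\,\hat\Phi_{n+1}\big). \tag{31}
$$

For the infinite-order solution, the first relation becomes an equality at $s=i\omega\ne0$.

Fix $n$ and $x$. Give each finite sequence of splittings $x=x_0\to\dots\to x_j$, with $j\ge0$, the weight that appears in Eq. (10). This measure has total mass at most $e^E$. Let $\mathcal H$ be its $L^2$ space. We define a function of the sequence by

$$
G(s)=\chi_n(x_0,s)\,\chi_{n+1}(x_1,s)\cdots\chi_{n+j}(x_j,s).
$$

For the closure of order $N$, define $G_N(s)$ in the same way when $j\le N-n$, and as zero otherwise. Iterating Eq. (31) gives

$$
\|G_N(s)\|_{\mathcal H}^2\le\mu(x)\,{\rm Re}\,\hat\Phi_n^{(N)}(x,s), \tag{32}
$$

and likewise for $G$. On the imaginary axis the remainder in the iteration for $G$ is at most $|z|^{2j+4}e^E\kappa_j$, by Eq. (29). It tends to zero at every nonzero frequency, so

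$$
\|G(i\omega)\|_{\mathcal H}^2=\pi\mu(x)f(\omega). \tag{33}
$$

We now use the Hardy space $H^2$ of analytic $\mathcal H$-valued functions on the right half-plane, with norm

$$
\|G\|_{H^2}^2=\sup_{\xi>0}\frac1{\pi\mu(x)}\int\|G(\xi+i\omega)\|^2_{\mathcal H}\,d\omega .
$$

This is a Hilbert space on which point evaluations are continuous. Its elements converge in $L^2$ to boundary values as $\xi\to0$, and the norm equals the corresponding boundary integral [17].

The function ${\rm Re}\,\hat\Phi^{(N)}_n(x,\xi+i\omega)/\pi$ is the spectrum $P_N$ of the closure, convolved with a Lorentzian of width $\xi$. It therefore integrates to one. The functions $G_N$ and $G$ are analytic for each sequence and locally bounded in $\mathcal H$, and hence analytic with values in $\mathcal H$. Equations (28), (32), and (33) now show that

$$
\|G_N\|_{H^2}\le1=\|G\|_{H^2}.
$$

For real $s>0$, Eq. (30) and bounded convergence give $G_N(s)\to G(s)$ in $\mathcal H$. Every weak limit point of $G_N$ in $H^2$ thus agrees with $G$ on the positive axis, and equals $G$ by analyticity. Consequently $G_N\to G$ weakly, and

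$$
\|G_N-G\|_{H^2}^2\le2-2\,{\rm Re}\langle G_N,G\rangle_{H^2}\to0 .
$$

It follows that $f_N(\omega)=\|G_N(i\omega)\|_{\mathcal H}^2/[\pi\mu(x)]$ converges to $f$ in $L^1$. Letting $\xi\to0$ in Eq. (32) shows that $P_N-f_N\,d\omega$ is a positive measure. Its mass is $1-\int f_N\le\int|f-f_N|$. Taking Fourier transforms, we conclude that

$$
\sup_{t\ge0}\big|\Phi_n(x,t)-\Phi_n^{(N)}(x,t)\big|\le2\int|f-f_N|\,d\omega\;\longrightarrow\;0. \tag{34}
$$

*For every list of wavenumbers, the inertial hierarchy converges uniformly over all times to the closure-independent solution (27).*

### C. Convergence criterion for schematic hierarchies

The generic schematic models of Refs. [5,7] have rates $\mu_n>0$ and kernels $M_n=\lambda_n\phi_{n+1}$ with arbitrary $\lambda_n>0$. They need not satisfy (A1)–(A3), but their convergence can be decided by a classical theorem on continued fractions.

Let $\epsilon\ge0$. Close the hierarchy by taking $\phi_{N+1}$ to be zero or any normalized real autocorrelation function, so that $0\le\hat\phi_{N+1}(s)\le1/s$ for $s>0$. Define

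$$
\Pi_n=\prod_{i=1}^{n-1}\frac{\lambda_i}{\mu_{i+1}},\qquad y_n=\Pi_n\mu_n\hat\phi_n .
$$

Such products also appear in the relaxation-time series of Ref. [5]. The equations of motion become

$$
y_n=\cfrac1{\cfrac s{\Pi_n\mu_n}+\cfrac1{z\Pi_n+y_{n+1}}}.
$$

For $s>0$, $y_1$ increases with $y_{N+1}$. The extreme closures $\phi_{N+1}=0$ and $\phi_{N+1}=1$ give the convergents of order $2N$ and $2N+1$ of a continued fraction with unit numerators and positive partial denominators. All other closures lie between these two.

By the Seidel-Stern theorem, such a fraction converges if and only if the sum of its partial denominators diverges [18]. All closures therefore give the same limit of $\hat\phi_1(s)$ if and only if

$$
\sum_{n=1}^\infty\Big(\Pi_n+\frac1{\Pi_n\mu_n}\Big)=\infty . \tag{35}
$$

Every closure obeys $s\hat\phi_1\ge s/(s+\mu_1)$, so no spectral weight can escape to infinite frequency. Convergence of the transforms then implies weak convergence of the spectra, and hence uniform convergence of $\phi_1(t)$ on bounded intervals. The converse implication follows by dominated convergence. *Equation (35) is thus necessary and sufficient for closure-independent convergence on every bounded time interval.*

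Each term in Eq. (35) is at least $2/\sqrt{\mu_n}$. The criterion is therefore met for *any* couplings $\lambda_n$ whenever $\mu_n=O(n^2)$. This proves convergence for all three families studied numerically in Ref. [7], in which $\mu_n$ grows at most linearly.

Convergence is not universal, however. For $\mu_n=n^4$ and $\lambda_n=n^2(n+1)^2$, both terms in Eq. (35) equal $n^{-2}$, and the limit depends on the closure.

## V. Conclusions

We have shown that the microscopic GMCT hierarchy defines a unique, ergodic dynamics within the admissible class, for every static input that obeys Eq. (6). No wavenumber grid or cutoff is needed. For overdamped dynamics, exponential and mean-field closures converge to this solution uniformly in time and wavenumber, at a factorial rate that exponential closures attain. The relaxation time is a convergent series in static quantities, and it grows exponentially with the overall coupling. With inertia, the infinite-order solution follows explicitly from the overdamped one, and convergence remains uniform in time.

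These results have limits. The constant $E$ is far too large to certify the low orders that are accessible numerically. For inertial dynamics we have obtained a rate only for the Laplace transforms, and we have not proven that the self-consistent closures have solutions. Equation (34) applies to any admissible solutions that satisfy the growth condition. Our treatment also assumes one component and the same friction on all levels.

Finally, the theorems concern the GMCT equations and not the underlying particle dynamics. They show that the factorization error can be removed completely by raising the order. Any disagreement with a real liquid that persists at infinite order must come from the static input or from the remaining approximations, such as the neglect of off-diagonal correlators and the factorization of static correlations.

## Appendix: Verification of the conditions on the static input

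Assume Eq. (6). Below, $C$ denotes constants that depend only on $D$, $S_{\max}$, $c_0$, and an upper bound on $\rho$. Condition (A1) holds with $a=D/S_{\max}$, and (A2) is the triangle inequality.

To check (A3), put $\mathbf v(\mathbf q)=\mathbf q\,c(q)$, so that

$$
V=\hat{\mathbf k}\cdot[\mathbf v(\mathbf q)-\mathbf v(\mathbf q-\mathbf k)].
$$

By Eq. (6), both $\mathbf v$ and its gradient are bounded by $C/(1+q)$. We estimate the two terms separately for $k\ge1$, and use the mean value theorem for $k\le1$. This gives

$$
V^2\le\frac{C\min(1,k^2)}{(1+r)^2}.
$$

In the continuum, the regions $q\le p$ and $p\le q$ contribute equally. The integral in (A3) is therefore at most

$$
C\min(1,k^2)\int_0^\infty\frac{r^{2-\alpha}}{(1+r)^2}\,dr ,
$$

which is finite for $1<\alpha<3$.

The standard discretization [9,19] restricts wavenumbers to $h/2,3h/2,\dots$, up to an arbitrary cutoff. We take $h\le1$. The integral $\int d\mathbf q$ is replaced by $h^2\sum_{q,p}2\pi qp/k$, summed over pairs that form a triangle with $k$.

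For fixed $r=q\le p$, the wavenumber $p$ is at most $k+r$ and lies in an interval of length $\min(k,2r)\ge h/2$. This interval contains at most $3\min(k,2r)/h$ grid points, so

$$
h\sum_p\frac{qp}k\le\frac{3r(k+r)\min(k,2r)}k\le9r^2 .
$$

The sum in (A3) is then at most $C\min(1,k^2)\,h\sum_rr^{2-\alpha}(1+r)^{-2}$. For $\alpha=3/2$ and $\alpha=5/2$, the summand is bounded by the decreasing integrable function $\min(r^{-1/2},r^{-3/2})$. The sum is therefore bounded independently of $h$ and of the cutoff.

For Percus-Yevick hard spheres of unit diameter, the real-space direct correlation function $\tilde c(R)$ is a cubic polynomial for $R<1$ and vanishes for $R>1$. Its coefficients are continuous in $\varphi<1$, and the resulting $S(q)$ is finite and positive [20]. We have

$$
c(q)=\frac{4\pi}q\int_0^1R\,\tilde c(R)\sin(qR)\,dR .
$$

This function is smooth, and one integration by parts shows that $c$ and $c'$ are $O(q^{-2})$, uniformly for $\varphi\le\varphi_0<1$. The structure factor is jointly continuous in $q$ and $\varphi$ and tends uniformly to 1 at large $q$, so it is bounded on this range. This establishes Eq. (6) with uniform constants.

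It remains to verify Eq. (22) for $0<\varphi<1$. Since $\tilde c$ has compact support, $V$ is real analytic in $\mathbf q$. It cannot vanish identically for any $k>0$, because $\hat{\mathbf k}\cdot\mathbf v$ would then be both periodic and decaying, which forces $c\equiv0$. Hence $V\ne0$ almost everywhere.

For $k\in\mathcal A=[k_-,k_+]$, the set of $\mathbf q$ with $q,p\in\mathcal A$ has positive volume. Thus $w(k;\mathcal A\times\mathcal A)$ is positive. It is also continuous in $k$, and so it has a positive minimum $w_0$ on $\mathcal A$.
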